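\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\hten}{{\mathfrak H}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\law}{\stackrel{\mathcal L}{\longrightarrow}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{Necessary and sufficient conditions for weak convergence of the Stratonovich integral with respect to a Gaussian process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be any continuous centered Gaussian process, sampled along any sequence of partitions with vanishing mesh. We give covariance conditions which are necessary and sufficient for the error of the trapezoidal sums of $f'(X)$, tested against continuous functions of time, to satisfy a change-of-variable formula in law. When all sequences of partitions are considered, we obtain characterizations without test functions. Besides the known integral of $f'''$ against an independent noise, the formula contains a drift in $f^{(4)}$. It holds for every $f\in\cC^4$, and this exponent cannot be lowered. The results apply to all symmetric quadrature rules, and they contain theorems of Harnett and Nualart and of Harnett, Jaramillo and Nualart. The proof combines one Malliavin integration by parts with the little Grothendieck theorem.
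\end{abstract}

\section{Introduction}
Let $X=\{X_t,\,0\le t\le T\}$ be a centered Gaussian process with continuous paths, covariance $R$ and variance $V(t)=R(t,t)$. Given partitions $\pi_n=\{t_j\}$ of $[0,T]$ with mesh tending to zero, the Stratonovich integral of $f'(X)$ is the limit, when there is one, of
\begin{equation}\label{trap}
\Phi_n(t)=\frac12\sum_{t_{j+1}\le t}\left[f'(X_{t_j})+f'(X_{t_{j+1}})\right](X_{t_{j+1}}-X_{t_j}).
\end{equation}
For fractional Brownian motion (fBm), the symmetric integral obeys the ordinary chain rule when $H>1/6$ \cite{GNRV}. At $H=1/6$, Nourdin, R\'eveillac and Swanson \cite{NRS} showed that the sums on uniform partitions converge in law, with a correction driven by an independent Brownian motion. Harnett and Nualart \cite{HN} extended this to processes satisfying six covariance conditions. For $t_j=j/n$ and $f\in\cC^\infty$ with derivatives of polynomial growth, they proved
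\begin{equation}\label{hn}
(X,\Phi_n)\law\Big(X,\ f(X)-f(X_0)+\frac{\sqrt6}{12}\int_0^\cdot f'''(X_s)\,dB_s\Big),
\end{equation}
where $B$ is a Gaussian martingale independent of $X$.

Later, Binotto, Nourdin and Nualart \cite{BNN} treated all symmetric quadrature rules for fBm. Harnett, Jaramillo and Nualart \cite{HJN} did so for a class of self-similar processes, with $f\in\cC^{10}$ in the trapezoidal case. For fBm, controlled integrands are studied in \cite{LT}, and integrands of low regularity, with $H>1/6$, in \cite{MP}. These papers give sufficient conditions on the process. In the converse direction, Russo and Viens \cite{RV} characterized the vanishing of the regularized odd variations, for processes with stationary increments and under a concavity assumption.

In this paper we make no structural assumption on $X$ or on the partitions, and we determine when a formula of this type holds. Write $\sigma_j^2$ for the variance of $X_{t_{j+1}}-X_{t_j}$, and $\cB$ for the unit ball of the Cameron--Martin space. The size of the error in \eqref{trap} is governed by two numbers,
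\[
M=\sup_{h\in\cB}\sum_j\sigma_j^2\,|h(t_{j+1})-h(t_j)|,\qquad N=\sum_j\sigma_j^2\,|V(t_{j+1})-V(t_j)|,
\]
and the general form of the limit is
\begin{equation}\label{new}
f(X_t)-f(X_0)+\frac1{12}\int_0^tf'''(X_s)\,dW_s+\frac1{12}\int_0^tf^{(4)}(X_s)\,db(s),
\end{equation}
where $W$ is Gaussian and independent of $X$, and $b$ is deterministic. Our results are the following.
\begin{itemize}
\item Regard the error as a random measure in time, tested against continuous weights. Then the formula holds for all $f\in\cC^4$ if and only if it holds for $x^3$ and $x^4$, and if and only if three covariance conditions (A), (B), (C) are satisfied (Theorem \ref{main}). Condition (A) says that $M+N$ is bounded.
\item If all sequences of partitions are considered, the weights are not needed. We characterize the processes for which the sums \eqref{trap} are tight, those for which they satisfy the chain rule, and those for which they converge to \eqref{new} along subsequences (Theorem \ref{all}).
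\item In the theorem of \cite{HN}, one condition can be deleted, two others can be weakened, and $f\in\cC^4$ suffices, without growth restrictions (Corollary \ref{corHN}).
\item The drift in \eqref{new} does occur, and in this generality $\cC^4$ cannot be replaced by $\cC^{3,\alpha}$ for any $\alpha<1$ (Proposition \ref{drift}).
\end{itemize}
Both theorems are proved for every symmetric rule. For one fixed sequence of partitions and no weights, our conditions are sufficient and (B), (C) are necessary, but (A) is not necessary. We do not characterize that case when (A) fails. Proposition \ref{weights} shows that it cannot be decided by testing polynomials, even all of them.

Section 2 collects the tools. Section 3 states the conditions and proves the two theorems. Section 4 contains the examples, and three technical proofs are postponed to Section 5.

Our notation is adapted from \cite{HN}. We freeze the integrand on large blocks, as in \cite{CNP, BNN, HJN}. Measuring the variation of Cameron--Martin paths is customary in the theory of Gaussian rough paths; see \cite{FGGR}. The main difference from \cite{HN, BNN, HJN} is that we do not expand the error in multiple Skorohod integrals. By solving Stein's equation we write it as one divergence and one trace, and Grothendieck's theorem bounds the divergence without any decay of correlations.

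\section{Preliminaries and notation}
We realize $X$ as $X_t=X(\varepsilon_t)$, where $\{X(h),h\in\hten\}$ is an isonormal Gaussian process and the vectors $\varepsilon_t$ span a dense subspace of $\hten$. The map $t\mapsto\varepsilon_t$ is continuous. Each $h\in\hten$ is identified with the Cameron--Martin path $h(t)=\ip{h,\varepsilon_t}$, so that $\varepsilon_r$ corresponds to $R(r,\cdot)$. We write $\|\cdot\|$ for Hilbert norms, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|\cdot\|_\infty$ for the supremum of the absolute value of a function. The constant $C$ may change from line to line, and never depends on the partition.

\subsection{Tools from Malliavin calculus}
Let $D$ and $\delta$ be the derivative and the Skorohod integral, and let $\|\cdot\|_{1,4}$ be the norm of ${\mathbb D}^{1,4}$. From \cite[Chapter 1]{Nualart} we use the product rule and Meyer's inequality:
\begin{equation}\label{ibp}
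\delta(Fh)=FX(h)-\ip{DF,h},\qquad \E\,\delta(u)^4\le C\,\E\left(\|u\|^2+\|Du\|^2\right)^2,
\end{equation}
for $F\in{\mathbb D}^{1,4}$, $h\in\hten$ and $u\in{\mathbb D}^{1,4}(\hten)$. If $\|h\|=1$, the multiple integral $I_q(h^{\otimes q})$ equals $H_q(X(h))$, where $H_q$ is the monic Hermite polynomial.

The next lemma collects two known facts. For the first see \cite[Chapter 6]{Janson}. The second is due to Nualart, Peccati and Tudor; see \cite[Theorems 5.2.7 and 6.2.3]{NP}.

\begin{lemma}\label{chaos}
\begin{enumerate}[(a)]
\item A tight sequence in a fixed finite sum of Wiener chaoses is bounded in every $L^p(\Omega)$, $p<\infty$. In particular, convergence in law of such variables implies convergence of moments.
\item Let $F_n=(I_{q_1}(g_n^1),\dots,I_{q_d}(g_n^d))$, with symmetric kernels. If the covariance matrices converge and the contractions $g_n^i\otimes_pg_n^i$ tend to zero in norm for $1\le p<q_i$, then $F_n$ converges in law to a centered Gaussian vector.
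\end{enumerate}
\end{lemma}

\subsection{Domination and maximal inequalities}
\begin{lemma}\label{groth}
Let $w_0,\dots,w_{J-1}$ belong to a real Hilbert space, and let $M=\max_{|a_j|\le1}\|\sum a_jw_j\|$. There are $\mu_j\ge0$ with $\sum\mu_j\le\frac\pi2M^2$ such that
\[
\Big\|\sum_j y_j\otimes w_j\Big\|^2\le\sum_j\mu_j\|y_j\|^2
\]
for all vectors $y_j$ in any real Hilbert space.
\end{lemma}
For scalar $y_j$ this is the little Grothendieck theorem \cite[Section 5]{Pisier}, applied to the operator $a\mapsto\sum a_jw_j$ on $\ell^\infty$. The general case follows by summing over coordinates.

\begin{lemma}\label{maximal}
Let $S_0,\dots,S_J$ be random variables such that $\|S_l-S_k\|_4^2\le\sum_{k\le j<l}\mu_j$ for $k<l$, where $\mu_j\ge0$ and $\sum\mu_j\le U^2$. Then, with an absolute constant $C$:
\begin{enumerate}[(a)]
\item $\|\max_k|S_k-S_0|\,\|_4\le CU$.
\item For every set $\mathcal P$ of pairs $(k,l)$ and every integer $K\ge1$,
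\[
\big\|\max_{\mathcal P}|S_l-S_k|\,\big\|_2\le CUK^{-1/4}+(K+1)\max_{\mathcal P}\|S_l-S_k\|_2 .
\]
\end{enumerate}
\end{lemma}
Part (a) is a case of M\'oricz's inequality \cite[Theorem 1]{Moricz}. Part (b) is deduced from it in Section 5.

\begin{definition}
A pair $(W,b)$ is \emph{admissible} if $b$ is a continuous deterministic function of bounded variation, $W$ is a continuous centered Gaussian process independent of $X$, $b(0)=W_0=0$, and
\[
\sup\Big\|\sum_ia_i(W_{s_{i+1}}-W_{s_i})\Big\|_2<\infty,
\]
the supremum being over all partitions $\{s_i\}$ of $[0,T]$ and all real $|a_i|\le1$.
\end{definition}

For such $W$ and a step function $\psi$, Lemmas \ref{groth} and \ref{maximal}(a), applied on finer and finer grids, give $\|\sup_t|\int_0^t\psi\,dW|\,\|_2\le C\|\psi\|_\infty$. Now let $\psi$ be a continuous process that is measurable with respect to $X$. Conditioning on $X$ shows that its Riemann sums against $W$ converge uniformly in probability. This defines $\int_0^\cdot\psi\,dW$. When $W$ is a martingale, it is the usual It\^o integral.

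\section{Convergence of the Stratonovich integral}
\subsection{Covariance conditions}
Fix a symmetric probability measure $\nu$ on $[-\frac12,\frac12]$, different from Lebesgue measure. Let $m$ be the least positive integer for which
\[
\kappa:=\frac1{(m-1)!}\Big(\int v^{m-1}\nu(dv)-\int_{-1/2}^{1/2}v^{m-1}dv\Big)\ne0 .
\]
Then $m$ is odd and $m\ge3$. The trapezoidal rule puts mass $\frac12$ at each endpoint, and has $m=3$, $\kappa=\frac1{12}$. Simpson's rule has $m=5$.

Let $\pi=\{t_0<\dots<t_J\}$ be a partition of a subinterval of $[0,T]$, with mesh $|\pi|$. For a function $x$, put $\Delta_jx=x(t_{j+1})-x(t_j)$ and $\hat x_j=\frac12(x(t_j)+x(t_{j+1}))$. Set
\begin{gather*}
\partial_j=\Delta_j\varepsilon,\qquad \sigma_j=\|\partial_j\|,\qquad \beta(j,k)=\ip{\partial_j,\partial_k},\\
e_j=\partial_j/\sigma_j,\qquad \xi_j=X(e_j),\qquad w_j=\sigma_j^me_j .
\end{gather*}
Cells with $\sigma_j=0$ contribute nothing below and are ignored. Note that $|\Delta_jh|\le\sigma_j$ for $h\in\cB$. The symbol $\sum_{(s,t]}$ denotes a sum over the $j$ with $t_{j+1}\in(s,t]$. The Riemann sum, and its error with weight $\varphi\in\cC[0,T]$, are
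\begin{align*}
\Phi_\pi(t)&=\sum_{(0,t]}\Delta_jX\int f'(\hat X_j+v\Delta_jX)\,\nu(dv),\\
\cE_\pi(f,\varphi)_t&=\sum_{(0,t]}\varphi(t_j)\Big[\Delta_jX\int f'(\hat X_j+v\Delta_jX)\,\nu(dv)-\Delta_jf(X)\Big].
\end{align*}
For partitions of $[0,T]$, the difference between $\Phi_\pi$ and $f(X)-f(X_0)+\cE_\pi(f,1)$ tends to zero uniformly as $|\pi|\to0$. Define
\begin{align*}
M(\pi)&=\sup_{h\in\cB}\sum_j\sigma_j^{m-1}|\Delta_jh|=\max_{|a_j|\le1}\Big\|\sum_ja_jw_j\Big\|,&
N(\pi)&=\sum_j\sigma_j^{m-1}|\Delta_jV| .
\end{align*}
Thus $M(\pi)^2$ is the maximum of $\sum a_ja_k(\sigma_j\sigma_k)^{m-1}\beta(j,k)$ over $|a_j|\le1$.

From now on, $(\pi_n)$ denotes a sequence of deterministic partitions of $[0,T]$ with $|\pi_n|\to0$, and the subscript $n$ stands for $\pi_n$. Expand $z^m=\sum_qc_qH_q(z)$. Here and below $q$ runs over $1,3,\dots,m$; all $c_q$ are positive and $c_1=m!!$. The signed variation of order $m$ is
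\[
Z_n(t)=\sum_{(0,t]}(\Delta_jX)^m=\sum_qc_qI_q(u_{n,q}(t)),\qquad u_{n,q}(t)=\sum_{(0,t]}\sigma_j^me_j^{\otimes q}.
\]
Put $\Gamma_n(s,t)=\E[Z_n(s)Z_n(t)]$. For $m=3$, this is the sum of $6\beta(j,k)^3+9\sigma_j^2\sigma_k^2\beta(j,k)$ over $t_{j+1}\le s$, $t_{k+1}\le t$. Finally, since $\ip{\hat\varepsilon_j,\partial_j}=\frac12\Delta_jV$,
\begin{equation}\label{bn}
b_n(t):=\frac{m!!}2\sum_{(0,t]}\sigma_j^{m-1}\Delta_jV=\sum_{(0,t]}\E\big[\hat X_j(\Delta_jX)^m\big].
\end{equation}
Our conditions are:
\begin{enumerate}[(A)]
\item $\sup_n\,[M(\pi_n)+N(\pi_n)]<\infty$.
\item The functions $\Gamma_n$ and $b_n$ converge uniformly.
\item For all $r,t\in[0,T]$ and all odd $3\le q\le m$, as $n\to\infty$,
\[
\sum_{(0,t]}\sigma_j^{m-1}\Delta_jR(r,\cdot)\to0
\quad\text{and}\quad
\sup_{h\in\cB}\Big|\sum_{(0,t]}\sigma_j^{m-q}(\Delta_jh)^q\Big|\to0 .
\]
\end{enumerate}
For the trapezoidal rule, the second half of (C) says that the signed cubic variation vanishes uniformly on $\cB$.

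\begin{theorem}\label{main}
For every continuous centered Gaussian process $X$ and every sequence $(\pi_n)$, the following are equivalent.
\begin{enumerate}[(a)]
\item There is an admissible pair $(W,b)$ such that, for all $f\in\cC^{m+1}({\mathbb R})$ and $\varphi\in\cC[0,T]$,
\begin{equation}\label{limit}
\big(X,\cE_n(f,\varphi)\big)\law\Big(X,\ \kappa\int_0^\cdot\varphi\,f^{(m)}(X)\,dW+\kappa\int_0^\cdot\varphi\,f^{(m+1)}(X)\,db\Big)
\end{equation}
in $\cC[0,T]\times{\mathbf D}[0,T]$.
\item Statement (a) holds for the two functions $f(x)=x^m$ and $f(x)=x^{m+1}$.
\item Conditions (A), (B) and (C) hold.
\end{enumerate}
In this case $\E[W_sW_t]=\lim\Gamma_n(s,t)$ and $b=\lim b_n$.

Moreover, (A) alone is equivalent to the tightness of $\sup_t|\cE_n(f,\varphi)_t|$ for all such $f$ and $\varphi$. Conditions (B) and (C) already follow from \eqref{limit} for the two monomials and $\varphi=1$.
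\end{theorem}

For the second theorem, let $\Lambda(\ell)$ be the supremum of $M(\pi)+N(\pi)$ over partitions of $[0,T]$ with $|\pi|\le\ell$. Let $\Lambda_{\rm loc}(\ell)$ be its supremum over all partitions of all intervals of length at most $\ell$.

\begin{theorem}\label{all}
Let $X$ be a continuous centered Gaussian process.
\begin{enumerate}[(a)]
\item $\Phi_n(T)$ is tight for every $(\pi_n)$ and every $f\in\cC^{m+1}$ if and only if $\Lambda(0+)<\infty$.
\item $\Phi_n(T)\to f(X_T)-f(X_0)$ in probability for every $(\pi_n)$ and every $f\in\cC^{m+1}$ if and only if $\Lambda(0+)=0$.
\item Every $(\pi_n)$ has a subsequence along which, for some admissible pair, \eqref{limit} holds with $\varphi=1$ for all $f\in\cC^{m+1}$, if and only if $\Lambda_{\rm loc}(0+)=0$ and, as $|\pi|\to0$,
\begin{equation}\label{abs}
\sum_j\sigma_j^{m-1}|\Delta_jR(r,\cdot)|\to0\ \text{ for each }r,\qquad
\sup_{h\in\cB}\sum_j\sigma_j^{m-3}|\Delta_jh|^3\to0 .
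\end{equation}
\end{enumerate}
\end{theorem}

The proofs are divided into lemmas. We first bound the error by $M+N$, and approximate it by a sum with frozen coefficients. Next we find the limit of the frozen sum, which gives sufficiency. Necessity and Theorem \ref{all} come last.

\subsection{Taylor expansion of the error}
\begin{lemma}\label{taylor}
There is a symmetric finite signed measure $\varrho$ on $[-\frac12,\frac12]$, of total mass one, such that for $f\in\cC^m$ and $g=f^{(m)}$,
\[
\kappa^{-1}\cE_\pi(f,\varphi)_t=Q_\pi(t):=\sum_{(0,t]}\varphi(t_j)(\Delta_jX)^m\int g(\hat X_j+v\Delta_jX)\,\varrho(dv).
\]
\end{lemma}
\begin{proof}
With $x=\hat X_j$ and $y=\Delta_jX$, the error on one cell is the integral of $yf'(x+vy)$ against $\nu(dv)-dv$. This measure annihilates polynomials of degree at most $m-2$. So we may replace $f'(x+vy)$ by its Taylor remainder
\[
\frac{(vy)^{m-1}}{(m-2)!}\int_0^1(1-r)^{m-2}g(x+rvy)\,dr .
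\]
Let $\kappa\varrho$ be the image of $\frac{v^{m-1}(1-r)^{m-2}}{(m-2)!}(\nu(dv)-dv)\,dr$ under $(v,r)\mapsto rv$.
\end{proof}

In particular, $f=x^m/m!$ and $f=x^{m+1}/(m+1)!$ give, respectively,
\begin{equation}\label{mono}
Q_\pi(t)=\sum_{(0,t]}\varphi(t_j)(\Delta_jX)^m,\qquad Q_\pi(t)=\sum_{(0,t]}\varphi(t_j)\hat X_j(\Delta_jX)^m .
\end{equation}
On the event $\{\|X\|_\infty<K\}$, both $Q_\pi$ and the limit in \eqref{limit} depend only on the restriction of $g$ to $[-K,K]$. To prove tightness or convergence, we may therefore assume that $g\in\cC^1$ has compact support.

\subsection{Representation by a single Skorohod integral}
Let $P=\sum_qc_qH_{q-1}$. Then $zP(z)-P'(z)=z^m$, so $P(z)=e^{z^2/2}\int_z^\infty y^me^{-y^2/2}dy$. For $\sigma>0$ define
\[
G_\sigma(x,z)=e^{z^2/2}\int_z^\infty y^me^{-y^2/2}\int g(x+v\sigma y)\,\varrho(dv)\,dy .
\]
Let $\omega$ be the sum of the moduli of continuity of $g$ and $g'$.

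\begin{lemma}\label{stein}
Let $g\in\cC^1$ have compact support. The function $G_\sigma(x,z)-g(x)P(z)$ and its first partial derivatives are bounded in absolute value by $C\omega(\sigma)(1+|z|)^{m+2}$, where $C$ depends only on $\nu$. Furthermore,
\begin{multline}\label{rep}
(\Delta_jX)^m\int g(\hat X_j+v\Delta_jX)\,\varrho(dv)\\
=\delta\big(G_{\sigma_j}(\hat X_j,\xi_j)\,w_j\big)+\tfrac12\sigma_j^{m-1}\Delta_jV\;\partial_xG_{\sigma_j}(\hat X_j,\xi_j).
\end{multline}
\end{lemma}
\begin{proof}
The function $G_\sigma$ is of class $\cC^1$ and solves Stein's equation
\begin{equation}\label{steineq}
zG_\sigma-\partial_zG_\sigma=z^m\int g(x+v\sigma z)\,\varrho(dv).
\end{equation}
The difference $G_\sigma-gP$ is obtained by replacing $g(x+v\sigma y)$ with $g(x+v\sigma y)-g(x)$ in the definition. This expression and its $x$-derivative are at most $(1+|y|)\omega(\sigma)$ in absolute value. Since $\varrho$ is symmetric, the integrand in $y$ is odd, so the lower limit $z$ may be replaced by $|z|$. This bounds $G_\sigma-gP$ and its $x$-derivative by $C\omega(\sigma)(1+|z|)^{m+1}$. The bound for the $z$-derivative follows from \eqref{steineq}.

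By \eqref{ibp}, with all functions evaluated at $(\hat X_j,\xi_j)$,
\[
\delta(G_{\sigma_j}w_j)=\sigma_j^m(\xi_jG_{\sigma_j}-\partial_zG_{\sigma_j})-\sigma_j^{m-1}\ip{\hat\varepsilon_j,\partial_j}\,\partial_xG_{\sigma_j}.
\]
Together with \eqref{steineq}, this is \eqref{rep}.
\end{proof}

\begin{lemma}\label{div}
For $F_j\in{\mathbb D}^{1,4}$, the sums $S_k=\sum_{j<k}\delta(F_jw_j)$ satisfy the hypothesis of Lemma \ref{maximal} with $U=CM(\pi)\max_j\|F_j\|_{1,4}$.
\end{lemma}
\begin{proof}
Take $\mu_j$ from Lemma \ref{groth}, and let $u=\sum_{k\le j<l}F_jw_j$. Since the $\mu_j$ do not depend on the coefficients, we have almost surely
\[
\|u\|^2+\|Du\|^2\le\sum_{k\le j<l}\mu_j\left(F_j^2+\|DF_j\|^2\right).
\]
The inequalities of Meyer and Minkowski give $\|\delta(u)\|_4^2\le C\sum_{k\le j<l}\mu_j\|F_j\|_{1,4}^2$.
\end{proof}

Since $(\Delta_jX)^m=\delta(P(\xi_j)w_j)$, one consequence is
\begin{equation}\label{Zbound}
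\Big\|\sum_ja_j(\Delta_jX)^m\Big\|_2\le CM(\pi)\qquad\text{if all }|a_j|\le1 .
\end{equation}

For an integer $L\ge1$ put $s_i=iT/L$, and write $\Delta_i^tx=x(s_{i+1}\wedge t)-x(s_i\wedge t)$. For a deterministic function $x$, let $Y_\pi^x(t)=\sum_{(0,t]}P(\xi_j)\sigma_j^{m-1}\Delta_jx$. The frozen sum is
\[
Q_\pi^L(t)=\sum_{i=0}^{L-1}\varphi(s_i)\Big\{g(X_{s_i})\,\Delta_i^tZ_\pi+g'(X_{s_i})\,\Delta_i^t\big(Y_\pi^{V/2}-Y_\pi^{R(s_i,\cdot)}\big)\Big\}.
\]

\begin{proposition}\label{key}
Let $g\in\cC^1$ have compact support, and let $\varphi\in\cC[0,T]$. For every partition $\pi$ of $[0,T]$,
\begin{align}
\big\|\sup_t|Q_\pi(t)|\,\big\|_2&\le C\|\varphi\|_\infty(\|g\|_\infty+\|g'\|_\infty)\,[M(\pi)+N(\pi)],\label{key1}\\
\big\|\sup_t|Q_\pi(t)-Q_\pi^L(t)|\,\big\|_2&\le\omega_1(|\pi|+T/L)\,[M(\pi)+N(\pi)],\label{key2}
\end{align}
where the function $\omega_1$ does not depend on $\pi$ or $L$, and $\omega_1(0+)=0$.
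\end{proposition}
\begin{proof}
Consider a process of the form
\begin{equation}\label{form}
\sum_{(0,t]}\delta(F_jw_j)+\frac12\sum_{(0,t]}\sigma_j^{m-1}\Delta_jV\,\tilde F_j .
\end{equation}
By Lemmas \ref{div} and \ref{maximal}(a) and the triangle inequality, its uniform norm is bounded in $L^2$ by
\[
CM(\pi)\max_j\|F_j\|_{1,4}+N(\pi)\max_j\|\tilde F_j\|_2.
\]
By \eqref{rep}, $Q_\pi$ has this form with
\[
F_j=\varphi(t_j)G_{\sigma_j}(\hat X_j,\xi_j),\qquad \tilde F_j=\varphi(t_j)\partial_xG_{\sigma_j}(\hat X_j,\xi_j).
\]
The $\xi_j$ are standard normal and the $\|\hat\varepsilon_j\|$ are bounded, so Lemma \ref{stein} gives \eqref{key1}.

Next, \eqref{ibp} gives
\[
\delta\big(g(X_s)P(\xi_j)w_j\big)=g(X_s)(\Delta_jX)^m-g'(X_s)P(\xi_j)\sigma_j^{m-1}\Delta_jR(s,\cdot).
\]
Hence $Q_\pi^L$ also has the form \eqref{form}. For $t_{j+1}\in(s_i,s_{i+1}]$, its coefficients are
\[
F_j^L=\varphi(s_i)g(X_{s_i})P(\xi_j),\qquad\tilde F_j^L=\varphi(s_i)g'(X_{s_i})P(\xi_j).
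\]
As $|\pi|+T/L\to0$, the quantities $\sigma_j$, $\|\hat\varepsilon_j-\varepsilon_{s_i}\|$ and $|\varphi(t_j)-\varphi(s_i)|$ tend to zero uniformly in $j$. By Lemma \ref{stein}, H\"older's inequality and the uniform continuity of $g$ and $g'$, so do $\|F_j-F_j^L\|_{1,4}$ and $\|\tilde F_j-\tilde F_j^L\|_2$. This proves \eqref{key2}.
\end{proof}

\subsection{Weak convergence of the frozen sums}
In this subsection we assume (A), (B) and (C), and denote the limits in (B) by $\Gamma$ and $b$. By \eqref{Zbound}, $\|Z_n(t)\|_2$ is bounded. Since $\max_j\sigma_j\to0$, the jumps of the step functions $\Gamma_n$ and $b_n$ tend to zero uniformly. Thus $\Gamma$ and $b$ are continuous, and $b$ has bounded variation by (A). The uniform convergence of $\Gamma_n$ now implies
\begin{equation}\label{equi}
\lim_{\ell\to0}\limsup_{n\to\infty}\sup_{|t-s|\le\ell}\|Z_n(t)-Z_n(s)\|_2=0 .
\end{equation}

\begin{lemma}\label{kernels}
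\begin{enumerate}[(a)]
\item For $q\ge3$, $1\le p<q$ and every $t$, $\|u_{n,q}(t)\otimes_pu_{n,q}(t)\|\to0$.
\item Uniformly in probability, $Y_n^{V/2}\to b$, and $Y_n^{R(r,\cdot)}\to0$ for every $r$.
\end{enumerate}
\end{lemma}
The proof is given in Section 5.

\begin{lemma}\label{clt}
$(X,Z_n)\law(X,W)$, where $W$ has covariance $\Gamma$ and $(W,b)$ is admissible.
\end{lemma}
\begin{proof}
Fix finitely many times $r$, and form the vector of all the $X_r$ and $I_q(u_{n,q}(r))$. Its covariance matrices are bounded. Along any subsequence on which they converge, the vector has a Gaussian limit, by Lemmas \ref{kernels}(a) and \ref{chaos}(b). By (C),
\begin{equation}\label{cross}
\E[X_rZ_n(t)]=c_1\sum_{(0,t]}\sigma_j^{m-1}\Delta_jR(r,\cdot)
\end{equation}
tends to zero. So the finite-dimensional laws of $(X,Z_n)$ converge to those of two independent Gaussian processes, with covariances $R$ and $\Gamma$.

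By Lemma \ref{div}, we may apply Lemma \ref{maximal}(b) to $Z_n$ with $U$ bounded. It yields
\[
\Big\|\sup_{|t-s|\le\ell}|Z_n(t)-Z_n(s)|\,\Big\|_2\le CK^{-1/4}+(K+1)\sup_{|t-s|\le\ell}\|Z_n(t)-Z_n(s)\|_2 .
\]
Let $n\to\infty$, $\ell\to0$ and $K\to\infty$, in that order, and use \eqref{equi}. It follows that $Z_n$ is tight in ${\mathbf D}[0,T]$ and that its limit is continuous \cite[Section 13]{Bill}. The bound required for admissibility is the limit of \eqref{Zbound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: sufficiency]
Take $g$ with compact support. Under (A), tightness follows from \eqref{key1}. Under (A)--(C), Lemmas \ref{kernels}(b) and \ref{clt} show that, for fixed $L$, the process $Q_n^L$ converges in law, jointly with $X$, to
\[
t\mapsto\sum_{i=0}^{L-1}\varphi(s_i)\big\{g(X_{s_i})\,\Delta_i^tW+g'(X_{s_i})\,\Delta_i^tb\big\}.
\]
As $L\to\infty$, this tends uniformly in probability to $\int_0^\cdot\varphi g(X)\,dW+\int_0^\cdot\varphi g'(X)\,db$. By \eqref{key2} and \cite[Theorem 3.2]{Bill}, we obtain \eqref{limit}. Hence (c) implies (a), which contains (b).
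\end{proof}

\subsection{Necessity of the conditions}
\begin{proof}[Proof of Theorem \ref{main}: necessity]
\emph{Condition (A).} Suppose that the two sums in \eqref{mono}, at $t=T$, are tight for every $\varphi$. They are then bounded in $L^2$, by Lemma \ref{chaos}(a). They define bounded linear maps from $\cC[0,T]$ to $L^2(\Omega)$, so by the uniform boundedness principle the bound is uniform over $\|\varphi\|_\infty\le1$. The projection of the first sum on the first chaos is $c_1X(\sum\varphi(t_j)w_j)$. The mean of the second is $\frac{c_1}2\sum\varphi(t_j)\sigma_j^{m-1}\Delta_jV$. As the values $\varphi(t_j)\in[-1,1]$ are arbitrary, (A) follows.

For the other two conditions we use only \eqref{limit} for the two monomials and $\varphi=1$.

\medskip\noindent
\emph{Condition (B).} Let $s_n\to s$ and $r_n\to r$. As $W$ is continuous, $(Z_n(s_n),Z_n(r_n))$ converges in law to $(W_s,W_r)$. Lemma \ref{chaos}(a) gives $\Gamma_n(s_n,r_n)\to\E[W_sW_r]$. Likewise, by \eqref{bn},
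\[
b_n(r_n)\to\E\int_0^rX\,dW+b(r)=b(r).
\]
The sequences are arbitrary and the limit functions are continuous, so the convergence is uniform.

\medskip\noindent
\emph{Condition (C).} The quantity \eqref{cross} tends to $\E[X_rW_t]=0$, which is the first half. For the second half we compare the growth of moments, in the spirit of \cite{Latala}. Let $h_n$ be any unit vectors. Then
\[
\E[Z_n(t)\mid X(h_n)]=p_n(X(h_n)),\qquad p_n=\sum_qc_q\ip{u_{n,q}(t),h_n^{\otimes q}}H_q .
\]
The coefficients are bounded. Let $p$ be a limit point of the polynomials $p_n$, and let $\xi$ be standard normal. By Jensen's inequality and Lemma \ref{chaos}(a), for every $k\ge2$,
\[
\|p(\xi)\|_k\le\lim_n\|Z_n(t)\|_k=\|W_t\|_k\le C\sqrt k .
\]
For a polynomial of degree $d$, the left side grows like $k^{d/2}$. So $p$ has degree at most one. Therefore, for $q\ge3$,
\[
\sum_{(0,t]}\sigma_j^{m-q}(\Delta_jh_n)^q=\ip{u_{n,q}(t),h_n^{\otimes q}}\to0 .
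\]
Since the $h_n$ were arbitrary, (C) holds.
\end{proof}

\subsection{Arbitrary partitions}
When the partition can be chosen freely, refining a cell plays the role of giving it weight zero. Write $\sigma(s,t)=\|\varepsilon_t-\varepsilon_s\|$. The following lemma is proved in Section 5.

\begin{lemma}\label{refine}
Let $x$ be a continuous function, and let $\tau(s,t)$ be real numbers with $|\tau(s,t)|\le\sigma(s,t)^{m-1}|x(t)-x(s)|$. For every partition $\pi$ of an interval,
\[
\sum_\pi|\tau(t_j,t_{j+1})|\le2\sup_{\pi'}\Big|\sum_{\pi'}\tau(t'_j,t'_{j+1})\Big|,
\]
where $\pi'$ runs over the refinements of $\pi$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{all}]
Apply Lemma \ref{refine} to the summands $\sigma_j^{m-1}\Delta_jh$, $h\in\cB$, and $\sigma_j^{m-1}\Delta_jV$. Taking the first chaos projection and the mean, as in the proof of (A), we get
\begin{equation}\label{lower}
M(\pi)+N(\pi)\le C\sup_{\pi'}\Big(\Big\|\sum_{\pi'}(\Delta_jX)^m\Big\|_2+\Big\|\sum_{\pi'}\hat X_j(\Delta_jX)^m\Big\|_2\Big).
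\end{equation}
If $\Lambda(0+)=\infty$, one of the two sums on the right is unbounded in $L^2$ along some sequence with vanishing mesh. If $\Lambda(0+)>0$, one of them fails to tend to zero in $L^2$ along such a sequence. By Lemma \ref{chaos}(a) and \eqref{mono}, this proves necessity in (a) and (b). Sufficiency follows from \eqref{key1}.

Assume the subsequence property in (c). By Theorem \ref{main}, every sequence has a subsequence satisfying (C). Hence the expressions in (C), with $t=T$, tend to zero as $|\pi|\to0$. Lemma \ref{refine}, applied to $\sigma_j^{m-1}\Delta_jR(r,\cdot)$ and to $\sigma_j^{m-3}(\Delta_jh)^3$, gives \eqref{abs}.

Suppose that $\Lambda_{\rm loc}(0+)>0$. By \eqref{lower}, there are partitions of intervals with lengths tending to zero on which one of the two sums stays away from zero in $L^2$. Extend them to partitions of $[0,T]$ with vanishing mesh. Along a subsequence, both processes in \eqref{mono}, with $\varphi=1$, have continuous limits in law. Their increments over the small intervals then tend to zero in probability, hence in $L^2$. This is a contradiction.

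Conversely, assume $\Lambda_{\rm loc}(0+)=0$ and \eqref{abs}. Choose $\ell>0$ with $\Lambda_{\rm loc}(\ell)<\infty$. A partition of mesh at most $\ell/2$ splits into at most $2T/\ell+1$ pieces of length at most $\ell$, so every $(\pi_n)$ satisfies (A). Condition (C) follows from \eqref{abs} and $|\Delta_jh|\le\sigma_j$. By \eqref{Zbound},
\[
\|Z_n(t)-Z_n(s)\|_2+|b_n(t)-b_n(s)|\le C\Lambda_{\rm loc}(|t-s|+|\pi_n|).
\]
Thus $\Gamma_n$ and $b_n$ are bounded and asymptotically equicontinuous. The Arzel\`a--Ascoli argument gives (B) along a subsequence, and Theorem \ref{main} applies.
\end{proof}

\section{Examples}
\subsection{The class of Harnett and Nualart}
In this subsection and the next, $T$ is an integer and $t_j=j/n$. Since the limits are continuous, convergence for every such $T$ gives convergence in ${\mathbf D}[0,\infty)$.

\begin{proposition}\label{opnorm}
Suppose that the matrix $(\beta(j,k))$ has operator norm $O(n^{-1/m})$. Then $M(\pi_n)$ is bounded, the second half of (C) holds, and pointwise convergence of $\Gamma_n$ implies uniform convergence. If also $V$ and each $R(r,\cdot)$ have bounded variation, then (A) and (C) hold, and $b_n\to0$ uniformly.
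\end{proposition}
\begin{proof}
The operator norm equals $\sup_{h\in\cB}\sum_j(\Delta_jh)^2$, and it dominates each $\sigma_j^2$. By Cauchy--Schwarz, the value of $M$ on $k$ consecutive cells is at most $C(k/n)^{1/2}$. With \eqref{Zbound}, this gives the first and third assertions. For $q\ge3$ and $h\in\cB$,
\[
\sum_j\sigma_j^{m-q}|\Delta_jh|^q\le\max_j\sigma_j^{m-2}\sum_j(\Delta_jh)^2\le Cn^{-1/2}.
\]
The last statement follows from $\max_j\sigma_j\to0$.
\end{proof}

We recall five of the six conditions of \cite{HN}, with their original labels. They are imposed for $0<s\le1$ and $s\le r,t\le T$.
\begin{itemize}
\item[(i)] $\sigma(t-s,t)^2\le Cs^{1/3}$.
\item[(ii)] $|V(t)-V(t-s)|\le Cs^{1/3+\theta}(t-s)^{-\theta}$ for $t>s$.
\item[(iii)] $|\sigma(t-s,t)^2-\sigma(t-2s,t-s)^2|\le Cs^{1/3+\alpha}(t-2s)^{-\alpha}$ for $t\ge4s$.
\item[(v)] $|\E[(X_t-X_{t-s})(X_r-X_{r-s})]|\le Cs^{1/3+\gamma}|t-r|^{-\gamma}$ for $t\wedge r\ge2s$ and $|t-r|\ge2s$, where $\gamma>1$.
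\item[(vi)] $\sum_{j,k<\lfloor nt\rfloor}\beta(j,k)^3\to\eta(t)$, where $\eta$ is continuous and nondecreasing.
\end{itemize}
Theorem 3.1 of \cite{HN} requires $\frac12<\theta<1$ and $\alpha>1$, as well as a bound (iv) on $\E[X_r(X_t-X_{t-s})]$.

\begin{corollary}\label{corHN}
Assume (i), (ii) with $\theta\ge\frac13$, (iii) with $\alpha>0$, (v) and (vi). Then \eqref{hn} holds for every $f\in\cC^4$, with $\E[B_t^2]=\eta(t)$.
\end{corollary}
\begin{proof}
Consider a uniform grid of any step $s\le1$. By (i) and (v),
\[
|\beta(j,k)|\le Cs^{1/3}(1+|j-k|)^{-\gamma}\qquad\text{for }j,k\ge1,
\]
and the cell $j=0$ adds at most $\sigma_0^2$ to the operator norm. By (ii), $|\Delta_jV|\le Cs^{1/3}j^{-1/3}$ for $j\ge1$. Hence
\begin{equation}\label{grid}
\Big\|\sum_ja_j\partial_j\Big\|^2\le Cs^{1/3}\sum_ja_j^2,\qquad\sum_j|\Delta_jV|\le Cs^{-1/3}.
\end{equation}
Taking $s=1/n$, we see that Proposition \ref{opnorm} applies and that (A) holds.

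We claim that $u_{n,1}(t)=\sum_{(0,t]}\sigma_j^2\partial_j$ and $b_n(t)$ tend to zero uniformly. Fix an integer $L$, and let $\bar\sigma_j=\sigma_{L\lfloor j/L\rfloor}$. By (i) and (iii), $|\sigma_j^2-\bar\sigma_j^2|\le C_Ln^{-1/3}(1+j)^{-\alpha}$. Replacing $\sigma_j$ by $\bar\sigma_j$ changes the two quantities by at most
\[
C_L\Big(\frac1n\sum_{j<nT}(1+j)^{-2\alpha}\Big)^{1/2}
\quad\text{and}\quad
C_Ln^{-2/3}\sum_{j<nT}(1+j)^{-\alpha-1/3},
\]
which tend to zero. After the replacement, both sums telescope into sums on the grid of step $L/n$ with coefficients $O(n^{-1/3})$, apart from one incomplete block that contributes $O(n^{-1/3})$. By \eqref{grid} they are at most $CL^{-1/3}+Cn^{-1/3}$. This proves the claim, and with it the first half of (C).

Finally, let $s\le t$. The sum of $|\beta(j,k)|^3$ over $1\le j<\lfloor ns\rfloor\le k$ is at most $Cn^{-1}\sum_{d\ge1}d^{1-3\gamma}=O(1/n)$. The terms with $j=0$ also sum to $O(1/n)$, by the operator norm bound. Therefore $\Gamma_n(s,t)\to6\eta(s)$. Theorem \ref{main} applies with $W=\sqrt6\,B$ and $b=0$.
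\end{proof}

\subsection{Self-similar processes}
In the critical case of \cite{HJN}, one has $R(s,t)=s^{2H}\phi(t/s)$ for $0<s\le t$, where $1/m\le2H\le1$ and $\phi\in\cC^2(1,\infty)$. The hypotheses (H.1) and (H.2) of that paper give $\sigma(s,t)^2\le C|t-s|^{1/m}$ and, for some $a>1$ and for $i=1,2$,
\[
|\phi^{(i)}(x)|\le C(x-1)^{1/m-i}\ \text{ on }(1,2],\qquad|\phi^{(i)}(x)|\le Cx^{1-a-i}\ \text{ on }(2,\infty);
\]
see \cite[Section 1.1]{HJN}. The class includes fBm with $H=1/(2m)$, the case treated in \cite{BNN}.

\begin{corollary}
For these processes, \eqref{limit} holds with $b=0$. Thus Theorem 1.5 of \cite{HJN}, proved there for $f\in\cC^{4m-2}$, is valid for $f\in\cC^{m+1}$.
\end{corollary}
\begin{proof}
The function $V$ is monotone, and $R(r,\cdot)$ has bounded variation because $\phi'$ is integrable. For $s<t$, differentiation gives
\[
|\partial_s\partial_tR(s,t)|\le C(t-s)^{1/m-2}+Cs^{2H-2+a}t^{-a}.
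\]
The first term contributes $O(n^{-1/m})$ to $\sum_{k:|k-j|\ge2}|\beta(j,k)|$. The integral of the second over $t>s$ is at most $Cs^{2H-1}$, and over $s<t$ it is at most $Ct^{2H-1}$. It therefore contributes $O(n^{-2H})$. So all row sums of $|\beta(j,k)|$ are $O(n^{-1/m})$, and Proposition \ref{opnorm} applies. By \cite[Theorem 1.4]{HJN}, the finite-dimensional laws of $Z_n$ converge. Hence $\Gamma_n$ converges pointwise, by Lemma \ref{chaos}(a), and Theorem \ref{main} concludes the proof.
\end{proof}

\subsection{A process with a drift correction}
In the remaining examples we use the trapezoidal rule and $T=1$. Let $\psi$ vanish outside $[0,3]$ and interpolate linearly the values $0,1,2,0$ at $0,1,2,3$. Choose integers $n_k$ such that $3\cdot2^k$ divides $n_k$, $3n_k$ divides $n_{k+1}$, and $n_{k+1}\ge n_k^4$. Let $\pi_k$ be the uniform partition of step $1/n_k$, and put $a_k=n_k^{-1/4}$. Given sets $J_k\subset\{0,\dots,n_k/3-1\}$ and independent standard normal variables $\zeta_{k,i}$, define
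\[
X_t=\sum_{k\ge1}a_k\sum_{i\in J_k}\zeta_{k,i}\,\psi(n_kt-3i).
\]
We call the terms of the inner sum the bumps of level $k$. Since $\sum a_k\sqrt{\log n_k}<\infty$, the series converges uniformly almost surely.

\begin{proposition}\label{drift}
\begin{enumerate}[(a)]
\item If every $J_k$ is the full set, then $Z_k\to0$, while for every $f\in\cC^4$,
\[
\Phi_k(t)\to f(X_t)-f(0)-\frac12\int_0^tf^{(4)}(X_s)\,ds,
\]
both uniformly in probability.
\item If $J_k$ selects the bumps supported in $[2^{-k},2^{1-k}]$, then (A)--(C) hold with $W=0$ and $b=0$. Nevertheless, for $f(x)=|x|^{3+\alpha}$ with any $0<\alpha<1$, we have $\Phi_k(1)\to-\infty$ in probability.
\end{enumerate}
\end{proposition}
\begin{proof}
The levels above $k$ vanish on $\pi_k$. The sum of the levels below $k$ is Lipschitz in $L^2$ with constant $Cn_{k-1}$, and so is its variance. Their increments on $\pi_k$ are therefore $O(a_k^3)$. The bumps of level $k$ are independent, so
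\[
M(\pi_k)\le Ca_k^2\big(a_k\sqrt{n_k}+n_ka_k^3\big)\le Ca_k\to0 .
\]
This gives (C) and $\Gamma=0$. On the three cells of a bump, $\sigma_j^2\Delta_jV$ equals $a_k^4$, $3a_k^4$ and $-16a_k^4$, up to $O(a_k^5)$. On all other cells it is $O(a_k^5)$. Since $a_k^4=1/n_k$, (A) holds. In case (a), $b_k(t)\to\frac32\cdot\frac t3\cdot(-12)=-6t$ uniformly, and Theorem \ref{main} applies. The limit is a continuous functional of $X$, so joint convergence in law is convergence in probability.

In case (b), $N(\pi_k)\le C(2^{-k}+a_k)\to0$. Write $\nabla_yF(x)=F(x+y)-F(x)$. The trapezoidal sum along the loop $x,\,x+y,\,x+2y,\,x$ equals
\begin{equation}\label{loop}
-\frac y2\,\nabla_y^2f'(x).
\end{equation}
For $x=0$ and our function $f$, this is $-c|y|^{3+\alpha}$ with $c>0$. So the bumps of level $k$ contribute $-ca_k^{3+\alpha}\sum_{i\in J_k}|\zeta_{k,i}|^{3+\alpha}$. By the law of large numbers this has the order of $-2^{-k}n_k^{(1-\alpha)/4}$, which tends to $-\infty$. By Lemma \ref{taylor}, the other cells contribute $O(n_ka_k^9)$ in $L^1$ to the error.
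\end{proof}

\subsection{A fixed sequence without weights}
The last example shows why the necessity of (A) requires either weights or freedom in the partitions.

\begin{proposition}\label{weights}
Each of the following occurs for some continuous centered Gaussian process and some sequence $(\pi_k)$.
\begin{enumerate}[(a)]
\item $\cE_k(f,1)\to0$ uniformly almost surely for every $f\in\cC^3$, but (A) fails.
\item $\cE_k(f,1)\to0$ uniformly almost surely for every polynomial $f$, but $|\Phi_k(1)|\to\infty$ almost surely for $f(x)=e^x$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $X_t=\zeta x(t)$, with $\zeta$ standard normal and $x(0)=0$. Put $a=2^{-k}$. On $[2^{-k},2^{1-k}]$, let $x$ be piecewise linear and run $2^{k^3}$ times through a finite list of values, called a circuit, which begins and ends at $0$. The values will lie in $[0,(k+2)a]$, so $x$ is continuous. Let $\pi_k$ consist of $0$, the nodes of these circuits, and a partition of $[2^{1-k},1]$ whose mesh and whose sum $\sum|\Delta_jx|^3$ are at most $1/k$. By Lemma \ref{taylor}, the error on this last part tends to zero.

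For (a), use the circuit $0,a,0$. The errors of its two steps cancel, and each is $O(a^3)$. On the other hand, $M(\pi_k)\ge2^{k^3}a^3\to\infty$.

For (b), the circuit does the following for $i=0,\dots,k$. It steps from $0$ to $ia$, runs $\binom ki$ times through the loop $ia,(i+1)a,(i+2)a,ia$, and steps back to $0$. The loop is traversed backwards when $k-i$ is odd. Over one circuit, $\sum|\Delta_jx|^3\le C(2^k+k^4)a^3\to0$, so an incomplete circuit has negligible error. By \eqref{loop}, a complete circuit contributes $-\frac y2\nabla_y^{k+2}f'(0)$, where $y=a\zeta$. For a polynomial this vanishes when $k$ is large. For $f(x)=e^x$, the total has absolute value $2^{k^3-1}|y|\,|e^y-1|^{k+2}$, which tends to infinity whenever $\zeta\ne0$.
\end{proof}

\section{Proofs of the technical lemmas}
\subsection{Proof of Lemma \ref{maximal}(b)}
We may assume $U>0$. Group the indices $k$ according to the value of $\lfloor KU^{-2}\sum_{j<k}\mu_j\rfloor$. This gives at most $K+1$ intervals of integers, and $\sum_{k\le j<l}\mu_j\le U^2/K$ when $k$ and $l$ lie in the same one. Let $O_i$ be the oscillation of $S$ on the $i$-th interval. By part (a), $\E\,O_i^4\le CU^4K^{-2}$, so $\|\max_iO_i\|_4\le CUK^{-1/4}$.

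From each product of two intervals that meets $\mathcal P$, select one pair of $\mathcal P$. The maximum over $\mathcal P$ exceeds the maximum over the selected pairs by at most $2\max_iO_i$. There are at most $(K+1)^2$ selected pairs, so the latter maximum has $L^2$ norm at most $(K+1)\max_{\mathcal P}\|S_l-S_k\|_2$. \qed

\subsection{Proof of Lemma \ref{kernels}}
Let $M$ and $N$ be upper bounds for $M(\pi_n)$ and $N(\pi_n)$. For a symmetric $u\in\hten^{\otimes q}$ and $1\le p<q$, put
\[
[u]_*=\sup_{h_1,\dots,h_q\in\cB}|\ip{u,h_1\otimes\dots\otimes h_q}|,\qquad
[u]_p=\sup|\ip{u,y\otimes y'}|,
\]
where $y$ and $y'$ range over the unit balls of $\hten^{\otimes p}$ and $\hten^{\otimes(q-p)}$. By polarization, $[u]_*\le C\sup_{h\in\cB}|\ip{u,h^{\otimes q}}|$.

The chaoses are orthogonal, so \eqref{equi} also holds for each $u_{n,q}$ in the norm of $\hten^{\otimes q}$. The convergences in (C) are therefore uniform in $t$:
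\begin{equation}\label{unif}
\sup_t|\ip{u_{n,1}(t),\varepsilon_r}|\to0,\qquad\sup_t\,[u_{n,q}(t)]_*\to0\quad(q\ge3).
\end{equation}

\noindent\emph{Proof of (a).} Let $u=u_{n,q}(t)$ with $q\ge3$, and let $y$ be in the unit ball of $\hten^{\otimes p}$. By Lemma \ref{groth},
\[
\sum_j\sigma_j^m|\ip{e_j^{\otimes p},y}|\le\max_\pm\Big\|\sum_j\pm\,e_j^{\otimes(p-1)}\otimes w_j\Big\|\le2M .
\]
Consequently,
\begin{align*}
\Big\|\sum_{(0,t]}\sigma_j^m\ip{e_j^{\otimes p},y}e_j^{\otimes(q-p)}\Big\|^2
&=\sum_{(0,t]}\sigma_j^m\ip{e_j^{\otimes p},y}\ip{u,y\otimes e_j^{\otimes(q-p)}}\\
&\le2M\max_j|\ip{u,y\otimes e_j^{\otimes(q-p)}}| .
\end{align*}
For $p=1$ this gives $[u]_1^2\le2M[u]_*$. For general $p$ it gives $[u]_p^2\le2M[u]_{q-1}=2M[u]_1$. By \eqref{unif},
\begin{equation}\label{op}
\sup_t\,[u_{n,q}(t)]_p\to0,\qquad1\le p<q .
\end{equation}
Regard $u$ as an operator from $\hten^{\otimes p}$ to $\hten^{\otimes(q-p)}$. Its operator norm is $[u]_p$ and its Hilbert--Schmidt norm is $\|u\|\le2M$. Hence $\|u\otimes_pu\|\le2M[u]_p\to0$.

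\medskip\noindent\emph{Proof of (b).} Let $x$ be $V/2$ or $R(r,\cdot)$. From the definition of $P$,
\[
Y_n^x(t)-\E Y_n^x(t)=\sum_{q\ge3}c_qI_{q-1}(A_q(t)),\qquad A_q(t)=\sum_{(0,t]}\sigma_j^{m-1}\Delta_jx\;e_j^{\otimes(q-1)}.
\]
The mean is $b_n(t)$ in the first case and $c_1\ip{u_{n,1}(t),\varepsilon_r}$ in the second. By (B) and \eqref{unif}, it has the required uniform limit.

We next show that $\sup_t\|A_q(t)\|\to0$. If $x=R(r,\cdot)$, then $\|A_q(t)\|\le\|\varepsilon_r\|\,[u_{n,q}(t)]_1$, and \eqref{op} applies. If $x=V/2$, expanding one factor of $\ip{A_q(t),A_q(t)}$ gives
\[
\|A_q(t)\|^2\le N\sup_{h\in\cB}|\ip{A_q(t),h^{\otimes(q-1)}}|
=N\sup_{h\in\cB}\Big|\sum_{(0,t]}\sigma_j^m\ip{\hat\varepsilon_j,e_j}\ip{e_j,h}^{q-1}\Big| .
\]
In the last sum, replace $\hat\varepsilon_j$ by $\varepsilon_{s_i}$ when $t_{j+1}\in(s_i,s_{i+1}]$. Since $\sum_j\sigma_j^m|\ip{e_j,h}|\le M$, the sum changes by at most
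\[
M\sup\{\sigma(s,s'):|s-s'|\le|\pi_n|+T/L\}.
\]
The new sum is $\sum_i\ip{\Delta_i^tu_{n,q},\,\varepsilon_{s_i}\otimes h^{\otimes(q-1)}}$, whose absolute value is at most $CL\sup_t[u_{n,q}(t)]_*$. Let $n\to\infty$ and then $L\to\infty$.

Thus $\sup_t\|Y_n^x(t)-\E Y_n^x(t)\|_2\to0$. It remains to move the supremum inside the norm. Put $d_j=\sigma_j^{m-1}|\Delta_jx|$, so that $\sum_jd_j\le C$ by (A). The values $S_k$ of the centered process at the points $t_k$ satisfy
\[
\|S_l-S_k\|_4^2\le C\Big(\sum_{k\le j<l}d_j\Big)^2\le C\sum_{k\le j<l}d_j .
\]
Apply Lemma \ref{maximal}(b) to the pairs $(0,l)$, and let $n\to\infty$ and then $K\to\infty$. \qed

\subsection{Proof of Lemma \ref{refine}}
We first show that every interval $[s,t]$ has partitions on which $\sum\sigma_j^{m-1}|\Delta_jx|$ is arbitrarily small. Assume $x(s)\le x(t)$, changing the sign of $x$ if needed. Given $\epsilon>0$, choose $\ell>0$ such that $\sigma(r,r')^{m-1}\le\epsilon$ whenever $|r-r'|\le\ell$.

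Start from $r_0=s$. If $x(r_k)=x(t)$, add the point $t$ and stop. Otherwise, let $r_k'$ be the last time in $[r_k,t]$ at which $x$ equals $x(r_k)$. Let $r_{k+1}$ be the smaller of $r_k'+\ell$ and the first time after $r_k'$ at which $x$ equals $x(t)$. Then $x(r_k)<x(r_{k+1})\le x(t)$, and the construction ends after finitely many steps. Along the resulting points $x$ is nondecreasing, and every cell on which it changes has length at most $\ell$. So the sum is at most $\epsilon\,(x(t)-x(s))$.

Now keep the cells of $\pi$ on which $\tau>0$, and refine all the others in this way. Letting $\epsilon\to0$, we find that the sum of the positive terms over $\pi$ is at most $\sup_{\pi'}|\sum_{\pi'}\tau|$. The negative terms are treated in the same way. \qed

\end{document}
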